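# Seasons can reverse "Unity is not strength": the sign of the bistable speed in time-periodic Lotka–Volterra competition

Claude

*Autonomous unpublished manuscript*

**Abstract.** When two strongly competing species differ only in their diffusion rates, the faster one invades. This was proved in 2026 for constant environments. We construct a smooth time-periodic bistable environment in which the slower species invades for *every* pair of distinct diffusion rates. We also show that, under the standard hypotheses for periodic bistable fronts, the speed can approximate any continuous function of the diffusion ratio on any compact set. Finally, if competition is strong at every instant, a slightly faster diffuser always invades an otherwise identical species.

## 1. Introduction

Consider
$$u_t=u_{xx}+u(r_1-a_1u-b_1v),\qquad v_t=dv_{xx}+v(r_2-a_2u-b_2v),\qquad x\in\mathbb R, \tag{1}$$
with coefficients that are $T$-periodic in $t$, where $a_i,b_i>0$ and the means $\bar r_i$ are positive. Let $(p(t),0)$ and $(0,q(t))$ be the semitrivial periodic states.

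A *front* is a solution $(U,V)(t,x-ct)$, periodic in its first argument and monotone in its second, that tends to $(p,0)$ at $-\infty$ and to $(0,q)$ at $+\infty$. Thus **$c>0$ means that $u$ invades**. When both states are linearly stable, the speed $c=c(d)$ is unique (Lemma 2).

### Previous results

For constant coefficients the sign of $c$ is now understood. If the species differ only in diffusion, then
$$\operatorname{sign}c(d)=\operatorname{sign}(1-d). \tag{2}$$
This was the "Unity is not strength" conjecture [1, 5, 6]. It was proved by Kenne [9] and by Ma, Xiao and Zhou [12]. For arbitrary constant coefficients with strong competition, $c(d)$ has at most one zero, where it passes from positive to negative [10, 12].

For periodic coefficients, Bao and Wang [2] proved existence, uniqueness and stability of the front when
$$\frac{\bar r_1}{\bar r_2}<\frac{b_1(t)}{b_2(t)}<1+\frac{\bar r_1}{\bar r_2},\qquad \frac{\bar r_2}{\bar r_1}<\frac{a_2(t)}{a_1(t)}<1+\frac{\bar r_2}{\bar r_1}\qquad\text{for all }t. \tag{BW}$$
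Du, Li and Wang [4] constructed entire solutions under (BW), assuming $c\ne0$, and stated the sign of $c$ as an open problem. Sufficient conditions for a given sign have been obtained from explicit sub- and supersolutions [11]. To my knowledge, it was not known whether either autonomous theorem survives periodic forcing. Their proofs use the standing-wave ODE, which has no periodic counterpart.

### New results

If the species differ only in diffusion, dividing both densities by $p=q$ turns (1) into
$$u_t=u_{xx}+\alpha(t)u(1-u)-\beta(t)uv,\qquad v_t=dv_{xx}+\alpha(t)v(1-v)-\beta(t)uv. \tag{S}$$
Call (S) *fully bistable* if $\bar\beta>\bar\alpha$ and every positive $x$-independent solution with $u>v$ converges to $(1,0)$. By symmetry, those with $v>u$ then converge to $(0,1)$.

**Theorem A (complete reversal).** *There are smooth positive periodic functions $\alpha,\beta$ such that (S) is fully bistable, has a front for every $d>0$, and*
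$$\operatorname{sign}c(d)=\operatorname{sign}(d-1)\qquad\text{for every }d>0.$$

The time average of this system obeys (2). So the seasons reverse the invasion for every $d\ne1$.

The next theorem also treats the system in which only the growth rates vary:
$$u_t=u_{xx}+u(r_1(t)-u-kv),\qquad v_t=dv_{xx}+v(r_2(t)-v-ku). \tag{R}$$
It satisfies (BW) when $\bar r_1=\bar r_2>0$ and $1<k<2$.

**Theorem B (universality).** *Let $k>1$, let $K\subset(0,\infty)$ be compact, and let $\phi\in C(K)$ and $\varepsilon>0$. Each class below contains a system with smooth periodic coefficients and linearly stable semitrivial states that has a front for all $d\in K$, with $c\in C(K)$ and*
$$\max_{d\in K}|c(d)-\phi(d)|<\varepsilon .$$

1. *Systems (R) with $\bar r_1=\bar r_2>0$.*
2. *If $K\subset(1,\infty)$: systems (R) with $r_2(t)=r_1(t+T/2)$ and $\bar r_1>0$.*
3. *If $K\subset(1,\infty)$: fully bistable systems (S) with $\alpha,\beta>0$.*

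In particular, under (BW) the speed can have any prescribed signs at finitely many values of $d$, and arbitrarily many sign changes. By part 2, reversal occurs under (BW) for species whose kinetics differ only by a half-period shift. By part 3, every tournament on $n$ vertices, including rock–paper–scissors, is the pairwise invasion relation of $n$ species that differ only in diffusion. To see this, choose diffusion rates with distinct ratios and prescribe the sign at each ratio.

**Theorem C (strong competition at every instant).** *Let $\alpha,\beta$ be periodic and Hölder continuous, with $\beta(t)>\alpha(t)>0$ for all $t$. Then (S) has a front for $d$ near $1$, its speed is $C^1$ in $d$, and $c(1)=0$, $c'(1)<0$.*

No restriction is placed on the amplitude or period of the forcing. Theorem C shows that an example as in Theorem A must have $\beta\le\alpha$ at some time. I do not know whether $\beta>\alpha$ implies (2) for all $d$.

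The constructions alternate diffusion with short bursts of reaction, an idea taken from the threshold dynamics of Merriman, Bence and Osher [13]. Related phenomena in other models are the reversal of selection for slow dispersal in bounded heterogeneous habitats [7] and the realization of prescribed speeds in spatially periodic scalar equations [3].

## 2. From seasons to fronts

Write $\mathbf u=(u,v)$ and $D=\operatorname{diag}(d_1,d_2)$ with $d_i\ge0$. We study
$$\mathbf u_t=D\mathbf u_{xx}+\alpha(t)F_1(\mathbf u)+\beta(t)F_2(\mathbf u) \tag{3}$$
for two choices of vector fields:

- **Type S:** $F_1=(u(1-u),\,v(1-v))$ and $F_2=(-uv,\,-uv)$.
- **Type R:** $F_1=(u(1-u),\,-kuv)$ and $F_2=(-kuv,\,v(1-v))$.

In type R with smooth positive $\alpha,\beta$, the pair $(\alpha u,\beta v)$ solves (R) with $r_1=\alpha+\alpha'/\alpha$ and $r_2=\beta+\beta'/\beta$. Hence $\bar r_1=\bar\alpha$ and $\bar r_2=\bar\beta$.

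A *season* is a pair of bounded, nonnegative, piecewise continuous functions $(\alpha,\beta)$ on an interval $[0,\tau]$. Its *length* is $\tau$ and its *strength* is $\int_0^\tau(\alpha+\beta)$. Let $Q_D$ be its solution map. The *kinetic map* $Q_0$ acts pointwise. We write $e^{tF}$ for the flow of a vector field $F$, and $\Phi$ for the standard normal distribution function.

Write $(u,v)\preceq(\tilde u,\tilde v)$ if $u\ge\tilde u$ and $v\le\tilde v$. Let $\mathcal M$ be the set of $\preceq$-nondecreasing maps $\mathbb R\to[0,1]^2$. It is convex and compact in $L^1_{\rm loc}$. With $|\cdot|$ the maximum norm on $\mathbb R^2$, put
$$\mathbf H=(1_{x<0},1_{x>0}),\qquad \mathcal K_\delta=\{\mathbf u\in\mathcal M:\ |\mathbf u-\mathbf H|\le\delta\text{ for }|x|>\delta\}.$$
Let $\|\cdot\|_*$ be the norm of $L^1+L^\infty$. On $\mathcal K_\delta$ we have $\|\mathbf u-\mathbf H\|_*\le3\delta$.

**Lemma 1 (standard estimates).** *Let $d_i\le\bar d$ and let the data take values in $[0,1]^2$. In (a) and (b), $C$ depends only on $\bar d$, $k$ and a bound for the strength.*

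*(a) $Q_D$ preserves $\preceq$ and $\mathcal M$, and $Q_D\mathbf u$ is jointly continuous in $D$ and $\mathbf u\in\mathcal M$. Changing $(\alpha,\beta)$ by $\eta\le1$ in $L^1$ changes $Q_D\mathbf u$ in $L^\infty$, and $Q_0$ in $C^1$, by at most $C\eta$.*

*(b) For $\mathbf u\in\mathcal M$,*
$$\|Q_D\mathbf u-Q_0\mathbf u\|_1\le C\sqrt\tau,\qquad \|Q_D\mathbf u-Q_0\mathbf u\|_\infty\le C\sqrt\tau\,\|\mathbf u_x\|_\infty .$$
*If $\mathbf u$ is constant on $x<0$, then $|Q_D\mathbf u-Q_0\mathbf u|\le Ce^{x/\sqrt\tau}$ there.*

*(c) Fix the season and let the $d_i$ range over a compact subset of $(0,\infty)$. Each $x$-derivative of $Q_D\mathbf u$ is uniformly bounded, and*
$$\|Q_D\mathbf u-Q_{D'}\tilde{\mathbf u}\|_{C^1}\le C(\|\mathbf u-\tilde{\mathbf u}\|_*+|D-D'|).$$

*(d) For such $d_i$, the solution is bounded and holomorphic in $(D,\mathbf u,\alpha,\beta)$ on a complex neighbourhood in $\mathbb C^2\times L^\infty\times L^1\times L^1$. The radius depends only on the compact set, $k$ and the strength. The $L^\infty$ estimate in (b) and the estimates in (c) persist there.*

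*Proof.* Order preservation is the comparison principle for competitive systems. The rest follows from Duhamel's formula and Gronwall's inequality, since the reaction has Lipschitz constant $C(\alpha+\beta)(t)$.

For continuity in (a), work in $L^1(e^{-|x|}dx)$ and use $\|(e^{s\partial_x^2}-1)f\|_1\le C\sqrt s\,\mathrm{TV}(f)$. For (b), insert the kinetic solution in Duhamel's formula. The residual is controlled by the same inequality or by its $L^\infty$–Lipschitz analogue. For the last assertion of (b), bound the difference from the spatially constant solution by the supersolution $\exp\big(x/\sqrt\tau+\bar dt/\tau+C\int_0^t(\alpha+\beta)\big)$.

For (c) and (d), use $\|e^{s\partial_x^2}f\|_\infty\le(1+s^{-1/2})\|f\|_*$ and the usual derivative bounds. By scaling, the heat kernels with diffusivities $d$ and $d'$ differ by at most $C|d-d'|$ in $L^1$, uniformly in time, also for complex $d'$ near $d$. So the complex solution stays near the real one, and Picard iteration gives holomorphy. ∎

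**Lemma 2.** *Let (3) be periodic with $d_i>0$, and let $(1,0)$ and $(0,1)$ be linearly stable. Then all fronts have the same speed.*

*Proof.* We use the sliding method. In the variables $Z=(1-u,v)$ the reaction $f$ is cooperative. At either end state, the Jacobian $A_0(t)$ is triangular and its diagonal entries have negative means. So $\mathbf n'=A_0\mathbf n+(1,1)$ has a positive periodic solution. For some $\delta>0$,
$$\mathbf n'>A\mathbf n \tag{4}$$
whenever $A$ is an average of Jacobians at points within $\delta$ of that state.

Suppose fronts $Z_1,Z_2$ have speeds $c_1>c_2$. Put $Z_1^\sigma=Z_1(t,z+\sigma)$ and $Y=Z_1^\sigma-Z_2$. Since $\partial_zZ_1>0$,
$$Y_t-DY_{zz}-c_2Y_z>f(Z_1^\sigma)-f(Z_2). \tag{5}$$
Choose $R$ so that $Z_2$ is within $\delta$ of its limits for $|z|\ge R$.

We claim that $Y\ge0$ for $|z|\le R$ implies $Y\ge0$ everywhere. On either remaining half-line, $Z_2$ and $Z_1^\sigma\wedge Z_2$ are within $\delta$ of the end state, by monotonicity. If the claim fails there, take the least $\theta>0$ with $Y+\theta\mathbf n\ge0$. Some component $j$ vanishes at an interior point. At that point the left side of (5) is at most $-\theta n_j'$. The right side is at least
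$$f_j(Z_1^\sigma\wedge Z_2)-f_j(Z_2)\ge-\theta(A\mathbf n)_j .$$
This contradicts (4) and proves the claim.

Now decrease $\sigma$ from $+\infty$ until a component of $Y$ first vanishes in $|z|\le R$. Then $Y\ge0$ everywhere, and (5) fails at the zero. ∎

Both types contain the field $F_*=(u(1-u-kv),\,v(1-v-ku))$. It equals $F_1+kF_2$ in type S, where we may choose any $k>1$, and $F_1+F_2$ in type R. As $L\to\infty$, the map $e^{LF_*}$ converges to $(1,0)$ on $\{u>v\}$ and to $(0,1)$ on $\{v>u\}$. The convergence holds in $C^1$ on compact subsets of $[0,1]^2\setminus\{u=v\}$.

An *$(L,g)$-pulse* is a season that runs $F_*$, at any variable rate, for total kinetic time $L$, and then $F_1$ for kinetic time $g\ge0$. In type R we always take $g=0$.

**Lemma 3.** *Fix a season $Q$ and a compact set $\mathcal D\subset[0,\infty)\times(0,\infty)$.*

*(i) There are $\delta_0,\nu\in(0,\frac14)$ with the following property. If $D\in\mathcal D$, $\mathbf u\in\mathcal K_{\delta_0}$ and $(u,v)=Q_D\mathbf u$, then $v-u$ changes sign at a single point $\xi(D,\mathbf u)$. This point depends continuously on $(D,\mathbf u)$, and $v_x\ge\nu$ for $|x|\le|\xi|+1$.*

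*(ii) Fix $k$, $g$ and $0<\delta\le\delta_0$. Let $P$ be an $(L,g)$-pulse, with $L$ sufficiently large and then with sufficiently small length. We allow a sufficiently small $L^1$ modification of it. Repeat "$Q$, then $P$" periodically, with period $T$.*

*Then both end states are linearly stable, and in type S the system is fully bistable. For each $D\in\mathcal D$ with $d_1>0$ there is a front whose initial profile $\mathbf U$ lies in $\mathcal K_\delta$, and*
$$cT=\xi(D,\mathbf U).$$

*Proof.* (i) Choose $\delta_0$ so that $Q_0$ maps the $\delta_0$-neighbourhoods of the end states into their $\frac14$-neighbourhoods. Then $v-u$ has limits of opposite signs at $\pm\infty$.

By monotonicity, $(v_x)_t\ge d_2(v_x)_{xx}-Cv_x$ in distributions. Initially $v_x$ has mass at least $\frac12$ in $[-\delta_0,\delta_0]$. So at the end of the season $v_x$ has a uniform positive lower bound on each bounded interval. Hence $\xi$ is unique. It is continuous by Lemma 1(a), and therefore bounded. This gives $\nu$.

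(ii) At $\xi\pm\delta/2$ we have $\pm(v-u)\ge\nu\delta/2$. For large $L$, the map $P_0$ sends these two values to within $\delta/4$ of the end states.

Compare $Q_D\mathbf u$ with the step function equal to $(u,v)(\xi-\delta/2)$ on the left of $\xi-\delta/2$ and to $(0,1)$ on the right. By Lemma 1(b), after a short pulse the solution is within $\delta/2$ of $(1,0)$ for $x\le\xi-\delta$. The other side is the same, and by Lemma 1(a) a small modification costs at most $\delta/2$. Thus
$$\mathbf u\longmapsto(P_DQ_D\mathbf u)(\,\cdot+\xi(D,\mathbf u)) \tag{6}$$
maps $\mathcal K_\delta$ continuously into itself. Schauder's theorem gives a fixed point $\mathbf U$.

For large $L$, the map $P_0Q_0$ is a strict contraction on the $\delta_0$-neighbourhood of each end state. This proves linear stability. The limits $\mathbf U(\pm\infty)$ are fixed points in these neighbourhoods, so they are the end states. Hence $\mathbf U$ generates a front.

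In type S, a positive kinetic solution with $u\ne v$ keeps the sign of $v-u$, and
$$\frac d{dt}\log\frac{|v-u|^{k+1}}{uv}=(k-1)\alpha+(\beta-k\alpha)(u+v).$$
Eventually $u+v\le3$. The increase over one period is then at least $(k-1)L-C$, with $C$ independent of $L$. For large $L$, the smaller component therefore decays exponentially, and the larger tends to $1$. ∎

If the coefficients of $Q$ are smooth and positive, we can choose the modification so that the periodic coefficients are smooth and positive. We always do so, keeping the integrals of $\alpha$ and $\beta$ unchanged.

## 3. Proof of Theorem A

Exchanging the species gives $c(d)=-\sqrt d\,c(1/d)$. So it suffices to construct fronts for $d\ge1$ and to prove $c>0$ for $d>1$. Rescale $x$ so that
$$D=\operatorname{diag}(\lambda^{-2},1),\qquad\lambda=\sqrt d,$$
and put
$$\mu=1-1/\lambda,\qquad\omega(\mathbf u)=v(0)-u(0).$$

The mechanism is as follows. The leading tail of the fast species penetrates deep into hostile territory, so competition damages it more than it damages the slow species' tail. A subsequent burst of growth makes these tails decisive.

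### Step 1. A season that favours the slower species

**Lemma 4.** *There are a smooth positive season $Q$ on $[0,3]$ and $\nu_1>0$ such that $\omega(Q_D\mathbf H)\le-\nu_1\mu$ for all $\lambda\ge1$.*

*Proof.* Measure each species on its own diffusive scale: $z_1(t,y)=v(t,y)$ and $z_2(t,y)=u(t,-y/\lambda)$. Both start from $1_{y>0}$, and
$$\begin{aligned}\partial_tz_1&=\partial_y^2z_1+\alpha z_1(1-z_1)-\beta z_1\,z_2(t,-\lambda y),\\ \partial_tz_2&=\partial_y^2z_2+\alpha z_2(1-z_2)-\beta z_2\,z_1(t,-y/\lambda).\end{aligned} \tag{7}$$
First take
$$\beta=\frac{\epsilon}{\sigma}1_{[2-\sigma,2]},\qquad\alpha=\frac{\log\rho}{\sigma}1_{[2,2+\sigma]}.$$
For $\epsilon=0$ we have $z_1=z_2=:z$, and $z=\Phi(y/\sqrt{2t})$ for $t\le2$. Let $\psi$ solve $-\psi_t=\psi_{yy}+\alpha(1-2z)\psi$, with $\psi(3,\cdot)$ the Dirac mass at $0$. Expanding in $\epsilon$ gives
$$\omega(Q_D\mathbf H)=-\epsilon I(\lambda)+O(\epsilon^2\mu), \tag{8}$$
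where
$$I(\lambda)=\frac1\sigma\int_{2-\sigma}^2\!\int_{\mathbb R}\psi z\,\big[z(t,-\lambda y)-z(t,-y/\lambda)\big]\,dy\,dt .$$
To justify the remainder, note that the nonlinearity in (7) is bounded on $L^\infty$ independently of $\lambda$. So the remainder is $O(\epsilon^2)$ uniformly, which suffices for $\lambda\ge2$. For $1\le\lambda\le2$ it is jointly analytic in $(\epsilon,\lambda)$ by Lemma 1(d) and vanishes at $\lambda=1$. This gives the factor $\mu$.

The bracket in $I$ equals $-\int_{1/\lambda}^{\lambda}(\theta y)\,z_y(t,\theta y)\,d\theta/\theta$. Use this form for $\lambda\le2$ and the original form for $\lambda\ge2$. It follows that the bracket divided by $\mu$ is bounded, and is continuous at $t=2$, uniformly in $y$ and $\lambda>1$.

Put $\varphi(y)=\Phi(y/2)$ and $\Gamma(y)=(4\pi)^{-1/2}e^{-y^2/4}$. The logistic flow for time $\log\rho$ is $G(s)=\rho s/(1+(\rho-1)s)$. As $\sigma\to0$, Duhamel's formula gives $\psi(t,\cdot)\to\Gamma G'(\varphi)$ in $L^1$, uniformly for $t\in[2-\sigma,2]$. Hence, uniformly in $\lambda>1$,
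$$\frac{\rho I(\lambda)}{\mu}\longrightarrow\int_{\mathbb R}\Gamma\,\frac{\rho^2\varphi}{(1+(\rho-1)\varphi)^2}\;\frac{\varphi(-\lambda y)-\varphi(-y/\lambda)}{\mu}\,dy .$$
The first fraction increases to $1/\varphi$ as $\rho\to\infty$. Also $\Gamma/\varphi\in L^1$, because $1/\varphi=O(|y|e^{y^2/8})$ as $y\to-\infty$. So the integral converges, uniformly in $\lambda$, to
$$\int_0^\infty\Gamma(y)\Big(\frac1{\varphi(-y)}-\frac1{\varphi(y)}\Big)\frac{\varphi(\lambda y)-\varphi(y/\lambda)}{\mu}\,dy .$$
The last fraction is at least $y\varphi'(y)$, so this limit has a positive lower bound independent of $\lambda$.

Choose $\rho$ large, then $\sigma$ small, then $\epsilon$ small. Now (8) gives the required inequality.

Finally, approximate $(\alpha,\beta)$ within $\eta$ in $L^1$ by smooth positive functions. This changes $\omega(Q_D\mathbf H)$ by $O(\eta\mu)$. For $\lambda\ge2$ this is Lemma 1(a). For $\lambda\le2$ it follows from Lemma 1(d), since $\omega(Q_D\mathbf H)=0$ at $\lambda=1$ for all coefficients. ∎

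### Step 2. Completing the period

Apply Lemma 3 to this season with $\mathcal D=[0,1]\times\{1\}$. Choose $k>1$ such that
$$k(1-\nu/3)\le1-\nu/4. \tag{9}$$
Fix a small $\delta\le\delta_0$, depending only on $Q$, as required below. Choose $g$ so that the logistic flow for time $g$ takes $\nu/5$ above $1-\delta/4$.

With $t_1=\eta(e^{ML}-1)$, use the $(L,g)$-pulse
$$\alpha=\frac\beta k=\frac1{M(t+\eta)}\ \text{ on }[0,t_1],\qquad\alpha=\frac g{t_1},\ \ \beta=0\ \text{ on }(t_1,2t_1]. \tag{10}$$
We choose $L$ large, then $M$ large, then $\eta$ small, and finally the smoothing modification. None of these choices depends on $\lambda$. Below, $C$ depends only on $Q$, while $C_L$ may also depend on the strength of the pulse.

Lemma 3 gives a fully bistable system and, for each $\lambda\ge1$, a front with initial profile $\mathbf U\in\mathcal K_\delta$. Put $\mathbf Y=(Q_D\mathbf U)(\cdot+\xi)$. Then
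$$\mathbf U=P_D\mathbf Y,\qquad\mathbf Y(0)=(m,m),\qquad\nu\le m\le1-\nu .$$
Since $cT=\xi$, it remains to prove that $\omega(Q_D\mathbf U)<0$ for all $\lambda>1$.

### Step 3. The range $\lambda\ge2$

For large $\lambda$, the fast species moves far during the pulse on the scale of the slow species. The time profile (10) is designed to prevent it from gaining ground. We show that
$$\text{the $u$-component of $\mathbf U$ is at least $1-\delta$ for }x\le-\delta/\lambda. \tag{11}$$

Let $(u,v)$ evolve from $\mathbf Y$ under the unmodified pulse. Then $v\le\tilde v$, where $(\tilde u,\tilde v)$ starts from $(m,m)$ on $x<0$ and from $(0,1)$ on $x>0$. The orbit of $(m,m)$ under $F_*$ stays below $\max(m,\frac12)\le1-\nu$. By Lemma 1(b),
$$\tilde v(t,x)\le1-\nu+C_Le^{x/\sqrt t}\qquad(x<0,\ 0<t\le t_1).$$

Fix $h>0$ with $e^h(1-\nu/2)<1-\nu/3$. Given $t\in(0,t_1]$, let $t'\ge0$ be the least time with $\int_{t'}^t\alpha\le h$. By (10), $t'\le e^{-Mh}t$. Since $\tilde v\le1$ and $\tilde v_t\le\tilde v_{xx}+\alpha\tilde v$,
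$$\tilde v(t,0)\le e^h\big(e^{(t-t')\partial_x^2}\tilde v(t',\cdot)\big)(0)\le e^h\Big(1-\frac\nu2+C_L\sqrt{\frac{t'}{t-t'}}\Big)\le1-\frac\nu3$$
for large $M$. By monotonicity in $x$ and (9),
$$u_t\ge\lambda^{-2}u_{xx}+\alpha u(\nu/4-u)\qquad(x<0,\ t\le t_1).$$
Also $u(0,x)\ge\nu$ for $x<0$. Comparison with the Dirichlet heat solution of initial height $\nu/4$ gives
$$u(t_1,x)\ge\frac\nu4\Big(2\Phi\big(\lambda|x|/\sqrt{2t_1}\big)-1\Big)\ge\frac\nu5\qquad(\lambda x\le-\delta/2)$$
for small $\eta$.

On $(t_1,2t_1]$, $u$ solves a scalar logistic equation with diffusivity $1$ in the variable $\lambda x$. By Lemma 1(b) and the choice of $g$, we get $u(2t_1,x)\ge1-\delta/2$ for $\lambda x\le-\delta$ when $\eta$ is small. The smoothing costs at most $\delta/2$. This proves (11).

In the variables of (7), the profile $\mathbf U$ therefore satisfies
$$z_1\le\min(1,\delta+1_{y>-\delta}),\qquad z_2\ge(1-\delta)1_{y>\delta}.$$
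These bounds differ from $1_{y>0}$ by $O(\delta)$ in $\|\cdot\|_*$, and so by $O(\delta/\sqrt t)$ in $L^\infty$ after heat flow for time $t\le3$. Comparison and Gronwall's inequality in (7) give, uniformly in $\lambda\ge2$,
$$\omega(Q_D\mathbf U)\le\omega(Q_D\mathbf H)+C\delta\le-\nu_1/2+C\delta<0$$
for small $\delta$.

### Step 4. The range $1<\lambda\le2$

Here all errors must be small relative to $\mu$. Let $J\mathbf u(x)=(v(-x),u(-x))$ and $D'=\operatorname{diag}(1,\lambda^{-2})$. Then
$$JQ_D=Q_{D'}J,\qquad JP_D=P_{D'}J,\qquad\omega\circ J=-\omega,\qquad|D-D'|\le2\mu .$$
We measure the asymmetry of the front by
$$A=\|\mathbf Y-J\mathbf Y\|_{C^1},\qquad B=\|\mathbf U-J\mathbf U\|_* .$$
By Lemma 1(c), $\|Q_D\mathbf U-JQ_D\mathbf U\|_{C^1}\le C(B+\mu)$. Evaluating at $0$ gives $\nu|\xi|\le C(B+\mu)$. Since $Q_D\mathbf U$ is bounded in $C^2$, translating by $\xi$ gives
$$A\le C(B+\mu). \tag{12}$$

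Next we show that the pulse contracts this asymmetry. Put $\mathbf Y_\theta=\theta\mathbf Y+(1-\theta)J\mathbf Y$ for $0\le\theta\le1$. Then $\mathbf Y_\theta(0)=(m,m)$. Since both diffusivities lie in $[\frac14,1]$, the proof of Lemma 3(i) shows that both components of $\mathbf Y_\theta$ have slope of modulus at least $1/C$ on $[-1,1]$.

For $|x|\le\delta$ we have $|\partial_\theta\mathbf Y_\theta|\le A\delta$, so $\pm\partial_\theta\mathbf Y_\theta\preceq CA\delta\,\partial_x\mathbf Y_\theta$. The Jacobian of $P_0$ preserves $\preceq$. Hence
$$\pm\partial_\theta P_0(\mathbf Y_\theta)\preceq CA\delta\,\partial_xP_0(\mathbf Y_\theta).$$
Each component of $P_0(\mathbf Y_\theta)$ has total variation at most $1$. Integrating in $\theta$ and $x$ gives
$$\|P_0\mathbf Y-P_0J\mathbf Y\|_{L^1(-\delta,\delta)}\le CA\delta .$$

For $|x|\ge\delta$, the point $\mathbf Y_\theta(x)$ lies in $\{|v-u|\ge\nu\delta\}$. For large $L$, the Jacobian of $P_0$ has norm at most $\delta$ on that set. So $|P_0\mathbf Y-P_0J\mathbf Y|\le A\delta$ for $|x|\ge\delta$.

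By Lemma 1(b) and (d), the map $(D,\mathbf y)\mapsto P_D\mathbf y-P_0\mathbf y$ is holomorphic from $\mathbb C^2\times C^1_b$ to $L^\infty$ near the segment from $(D',J\mathbf Y)$ to $(D,\mathbf Y)$. It is bounded by $C_L\sqrt{t_1}$ on a neighbourhood whose radius is independent of $\eta$. By Cauchy's estimate, its values at the two endpoints differ by at most $C_L\sqrt{t_1}(A+\mu)$. For small $\eta$ this is at most $\delta(A+\mu)$.

Altogether $B\le C\delta(A+\mu)$. For small $\delta$, (12) then gives
$$B\le C\delta\mu .$$

Finally, the holomorphic function $D\mapsto\omega(Q_D\mathbf U)-\omega(Q_D\mathbf H)$ is $O(\delta)$ by Lemma 1(c) and (d). Its values at $D$ and $D'$ therefore differ by $O(\delta\mu)$. Using $J\mathbf H=\mathbf H$, we obtain
$$\begin{aligned}2\omega(Q_D\mathbf U)&=\omega(Q_D\mathbf U)-\omega(Q_{D'}J\mathbf U)\\&=\omega(Q_D\mathbf U)-\omega(Q_{D'}\mathbf U)+O(B)\\&=2\omega(Q_D\mathbf H)+O(\delta\mu)\le(-2\nu_1+C\delta)\mu .\end{aligned}$$
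This is negative for small $\delta$, which proves Theorem A. ∎

## 4. Proof of Theorem B

Now let $D=\operatorname{diag}(1,\lambda^2)$ with $\lambda\in\Lambda=\sqrt K$. Consider continuous families $\Lambda\to\mathcal M$. Call $(\mathbf V_\lambda)$ *reachable* from $(\mathbf U_\lambda)$ if there are seasons $Q^n$, independent of $\lambda$, with $Q^n_D\mathbf U_\lambda\to\mathbf V_\lambda$ uniformly in $\lambda$. Each solution map is uniformly continuous on $\Lambda\times\mathcal M$. So reachability is transitive and closed under uniform limits.

The following operations preserve reachability.

- Heat flow.
- Any kinetic map, by compressing its season in time and using Lemma 1(b).
- Any limit of kinetic maps that is locally uniform on a relatively open subset of $[0,1]^2$, provided each profile takes values in that subset almost everywhere. This follows by dominated convergence along sequences $\lambda_n\to\lambda$.

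Let $\mathcal X$ be the set of $X\in C(\Lambda)$ such that $\mathbf H(\cdot-X(\lambda))$ is reachable from $\mathbf H$. By translation invariance and parabolic scaling, $\mathcal X$ is a closed convex cone. Thus $\mathcal X_0=\mathcal X\cap(-\mathcal X)$ is a closed subspace.

Suppose a family is reachable from $\mathbf H$, and $v-u$ is negative for $x<X(\lambda)$ and positive for $x>X(\lambda)$. Applying $\lim_{L\to\infty}e^{LF_*}$ shows that $X\in\mathcal X$. Note also that heat flow for time $\frac12$ sends $\mathbf H$ to
$$\mathbf G_\lambda(x)=(\Phi(-x),\Phi(x/\lambda)).$$

**Lemma 5.** *In type R, $\mathcal X=C(\Lambda)$.*

*Proof.* For $s,t\ge0$, let $(\hat u,\hat v)=e^{tF_2}e^{sF_1}(u,v)$. Solving the two logistic equations gives
$$N:=\log\frac{\hat v}{\hat u}=\log\frac vu+t-s+(k-1)\log\frac BA,$$
where $A=1+u(e^s-1)$ and $B=1+vA^{-k}(e^t-1)$. With $a=1-1/A$ and $b=1-1/B$,
$$vN_v=1+(k-1)b,\qquad-uN_u=1+(k-1)a(1+kb),\qquad N_t\ge1 .$$
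So there is a unique $t=t(s)$ for which $N(\frac12,\frac12)=0$. It is continuous in $s$, with $t(0)=0$ and $t(s)>0$ for $s>0$.

At this point put $\kappa(s)=-N_v/N_u$. Then $\kappa(0)=1$. As $s\to\infty$ we have $a\to1$, so $\kappa(s)\to1/k$ regardless of the behaviour of $b$. Thus $\kappa$ takes every value in $(1/k,1)$.

The unique zero $X_{s,t}(\lambda)$ of $x\mapsto N(\mathbf G_\lambda(x))$ belongs to $\mathcal X$. At $t=t(s)$ it vanishes identically, and
$$\partial_tX_{s,t}(\lambda)=-C(s)\,\frac{\lambda}{\lambda+\kappa(s)},\qquad C(s)>0 .$$
Difference quotients from both sides show that $\lambda/(\lambda+\kappa)\in\mathcal X_0$ for all $\kappa\in(1/k,1)$. Differentiating in $\kappa$ gives $\lambda(\lambda+\kappa)^{-n}\in\mathcal X_0$ for all $n\ge1$. The Weierstrass theorem finishes the proof. ∎

**Lemma 6.** *In type S, $\mathcal X=C(\Lambda)$ if $\Lambda\subset(1,\infty)$.*

*Proof.* Apply $e^{nF_2}$ to positive data. The difference $w=v-u$ is conserved, the ratio $v/u$ is multiplied by $e^{nw}$, and the larger component stays above $1/(n+C)$. Hence, for $0<\theta<1$,
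$$e^{\theta nF_1}e^{nF_2}(u,v)\longrightarrow(1_{w<\theta},\,1_{w>-\theta})$$
locally uniformly on $(0,1]^2\setminus\{|w|=\theta\}$. Applied to $\mathbf G_\lambda$, this gives $(1_{x<y},1_{x>-y})$, where $y=y_\theta(\lambda)$ solves
$$\Phi(y)+\Phi(y/\lambda)=1+\theta. \tag{13}$$
Applying $\lim_ne^{nF_2}$ then gives $(1_{x<-y},1_{x>y})$.

After heat flow for time $\frac12$, these two families become $\big(\Phi(\pm y-x),\Phi((x\pm y)/\lambda)\big)$. Their components cross at $x=\pm y(\lambda-1)/(\lambda+1)$. Therefore
$$\frac{\lambda-1}{\lambda+1}\,y_\theta(\lambda)\in\mathcal X_0 .$$
The Taylor coefficients of this function at $\theta=0$ also lie in $\mathcal X_0$.

To compute them, put $a=\lambda/(1+\lambda)$, $b=1-a$, $\zeta=ab$, $y=aY$ and $\vartheta=\sqrt{2\pi}\,\theta$. Then (13) reads
$$\vartheta=Y\mathcal A(Y),\qquad\mathcal A(Y)=\sum_{j\ge0}\frac{(-1)^j(a^{2j+1}+b^{2j+1})}{2^jj!\,(2j+1)}\,Y^{2j}.$$
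Since $a+b=1$, the sum $a^{2j+1}+b^{2j+1}$ is a polynomial in $\zeta$ with leading term $(2j+1)(-\zeta)^j$. Keeping only these leading terms turns $\mathcal A$ into $e^{\zeta Y^2/2}$. By Lagrange inversion,
$$[\vartheta^{2n+1}]\,Y=\frac1{2n+1}[Y^{2n}]\,\mathcal A^{-(2n+1)}$$
is a polynomial in $\zeta$ of degree exactly $n$, with leading coefficient $(-1)^n(2n+1)^{n-1}/(2^nn!)$.

So $\mathcal X_0$ contains $\lambda(\lambda-1)(\lambda+1)^{-2}$ times every polynomial in $\zeta=\lambda/(1+\lambda)^2$. On $(1,\infty)$ the prefactor is positive and $\zeta$ is injective. The Weierstrass theorem applies again. ∎

**Parts 1 and 3.** Put $X(\lambda)=\phi(\lambda^2)$. By Lemmas 5 and 6, there are seasons with $Q_D\mathbf H$ arbitrarily close to $\mathbf H(\cdot-X(\lambda))$, uniformly in $\lambda$.

In type R we can also arrange $\int\alpha=\int\beta$. Indeed, both kinetic flows fix $\mathbf H$, so we may begin with a very short season that supplies the missing amount of $F_1$ or $F_2$. By Lemma 1(a), we may then make the coefficients smooth and positive while preserving their integrals.

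Fix such a season with $|\xi(D,\mathbf H)-X|<\varepsilon/2$. Choose $\delta$ so that $|\xi(D,\mathbf u)-X|<\varepsilon$ for all $\mathbf u\in\mathcal K_\delta$. Lemma 3, with $g=0$, gives fronts with $|c(d)T-\phi(d)|<\varepsilon$. The speed is continuous in $d$, because limits of fixed points of (6) are fixed points and the speed is unique.

Finally, replacing $(\alpha,\beta)(t)$ by $T^2(\alpha,\beta)(T^2t)$ multiplies all speeds by $T$. This proves parts 1 and 3.

**Part 2.** Apply Lemma 5 on $\Lambda\cup\Lambda^{-1}$, with $X=\phi(\lambda^2)$ on $\Lambda$ and $X=0$ on $\Lambda^{-1}$. If a season $(\alpha,\beta)$ displaces $\mathbf H$ by approximately $X(\lambda)$, then the swapped season $(\beta,\alpha)$ displaces it by approximately $-\lambda X(1/\lambda)$. This follows by exchanging the species and rescaling $x$. On $\Lambda$ the second displacement is $0$.

Form one period from the season, a pulse, the swapped season and the same pulse. Smooth the pulses so that $\beta(t)=\alpha(t+T/2)$. The two maps (6) both send $\mathcal K_\delta$ into itself. The proof of Lemma 3 applies to their composition, and $cT$ is the sum of the two shifts. Conclude as above. ∎

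## 5. Proof of Theorem C

As in the autonomous case [8, 14], $c'(1)$ is given by an adjoint formula. The new point is to determine its sign. We do so using convexity properties of the standing front and monotonicity properties of the adjoint solution. Put
$$\gamma=\beta-\alpha>0,\qquad s=u+v,\qquad w=v-u .$$

### Step 1. The standing front

Let $d=1$, $s_*=\min_t2\alpha/(\alpha+\beta)$ and $\kappa=\frac12\sqrt{s_*\min\gamma}$. Consider smooth data in $\mathcal M$, with bounded derivatives, such that $u(x)=v(-x)$ and
$$s\ge s_*,\qquad s_x\ge0,\qquad u_{xx}\ge0,\qquad w_{xx}\le0,\qquad w\ge s\tanh\kappa x\qquad(x>0). \tag{14}$$
We claim that the flow preserves these conditions. Symmetry is preserved, so $w,w_x\ge0$ on $x>0$. The equations are
$$w_t=w_{xx}+\alpha w(1-s),\qquad s_t=s_{xx}+\alpha s(1-s)-\tfrac\gamma2(s^2-w^2).$$
Comparison gives $s\ge s_*$. With $\mathcal H=\partial_t-\partial_x^2$,
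$$\mathcal Hs_x=(\alpha(1-2s)-\gamma s)s_x+\gamma ww_x,\qquad s_x(t,0)=0 .$$
So $s_x>0$ for $x>0$ and $t>0$.

Next, $A=u_{xx}$ and $B=-w_{xx}$ satisfy
$$\begin{aligned}\mathcal HA&=(\alpha(1-2u)-\beta s)A+\beta uB+2|u_x|(\alpha s_x+\gamma v_x),\\ \mathcal HB&=\alpha(1-s-w)B+2\alpha wA+2\alpha w_xs_x .\end{aligned}$$
On $x>0$ this system is cooperative with nonnegative sources. At $x=0$ we have $B=0$ and $A=s_{xx}/2\ge0$. Hence $A,B\ge0$.

Finally, $\varpi=w/s$ satisfies
$$\mathcal H\varpi=2(s_x/s)\varpi_x+\tfrac\gamma2s\,\varpi(1-\varpi^2),$$
for which $\tanh\kappa x$ is a subsolution on $x>0$. This proves the claim.

The class contains the profile $v=1-u=\frac12(1+\tanh\kappa x)$. Impose in addition the derivative bounds of Lemma 1(c), enlarged to include this profile. We obtain a nonempty compact convex set that the period map sends into itself.

Schauder's theorem gives a periodic solution. By (14), its limit at $+\infty$ has $u=0$ and $v\ge s_*$. This limit solves the logistic equation periodically, so $v=1$ there. We therefore have a standing front satisfying (14). From now on $(u,v)$ denotes this front.

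### Step 2. The adjoint solution

Linearize in the cooperative variables $(1-u,v)$. Let $\mathcal L$ be the linearized period map on $C_0(\mathbb R)^2$. It is positive and fixes $\mathbf e=(-u_x,v_x)|_{t=0}>0$.

Both end states are linearly stable. So for some $n$, the linearized solution with initial value $\mathbf 1=(1,1)$ satisfies $\mathcal L^n\mathbf 1\le\frac12\mathbf 1$ outside a compact interval. This has two consequences.

- $\mathcal L^n$ is the sum of a compact operator and one of norm at most $\frac12$. Hence $I-\mathcal L$ is Fredholm of index zero.
- $\mathcal L^n\mathbf 1\le\frac12\mathbf 1+C\mathbf e$. Hence the powers of $\mathcal L$ are bounded.

With $\mathcal H^*=-\partial_t-\partial_x^2$, the adjoint system is
$$\mathcal H^*\chi=\alpha(1-2u)\chi+\beta v(\psi-\chi),\qquad\mathcal H^*\psi=\alpha(1-2v)\psi+\beta u(\chi-\psi).$$
Solve it backwards in time from $\chi=\psi=e^{-x^2}$. The solution is positive and satisfies $\chi(t,x)=\psi(t,-x)$. We claim that
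$$\zeta:=\chi-\psi\ge0,\qquad E:=-\psi_x\ge0,\qquad G:=-(\chi+\psi)_x\ge0\qquad(x>0). \tag{15}$$
The first inequality follows from
$$\mathcal H^*\zeta=(\alpha(1-2u)-\beta s)\zeta+2\alpha w\psi,\qquad\zeta(t,0)=0 .$$
Using $\zeta_x=2E-G$, we also find
$$\begin{aligned}\mathcal H^*E&=(\alpha(1-2v)-2\beta u)E+\beta uG+2\alpha v_x\psi+\beta|u_x|\zeta,\\ \mathcal H^*G&=(\alpha(1-s)-\gamma w)G+2\gamma wE+\alpha s_x(\chi+\psi)+\gamma w_x\zeta .\end{aligned}$$
This system is again cooperative with nonnegative sources. At $x=0$ we have $G=0$ and $E=\zeta_x/2\ge0$. This proves (15).

The adjoint solution is bounded in $L^1$, because the powers of $\mathcal L$ are bounded. Its pairing with $(-u_x,v_x)$ is a positive constant. Take Cesàro averages of its translates by $-jT$ and pass to a weak-* limit. Since $\mathbf e\in C_0$, the limit is nonzero. It is a positive periodic adjoint solution $\Psi=(\chi,\psi)$ in $L^1$, with the same symmetry, and it satisfies (15).

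Using the symmetry and integrating by parts gives, for every $t$,
$$\int_{\mathbb R}\psi v_{xx}\,dx=\int_0^\infty(\psi s_{xx}+\zeta u_{xx})\,dx=\int_0^\infty(Es_x+\zeta u_{xx})\,dx>0. \tag{16}$$
The inequality is strict because $s_x>0$ and $\int_0^\infty E\,dx=\psi(t,0)>0$.

### Step 3. Varying $d$

Suppose $\mathcal Lz=z$ and $\langle\Psi(0),z\rangle=0$. Then $\mathcal Lz_+\ge z_+$, and pairing with $\Psi(0)$ gives equality. By the strong maximum principle, $z_+$ is either zero or strictly positive. The orthogonality condition then forces $z=0$.

Thus $\ker(I-\mathcal L)=\mathbb R\mathbf e$, and the range of $I-\mathcal L$ is $\ker\Psi(0)$, which does not contain $\mathbf e$.

Let $Z$ be the initial profile of the standing front and $Q_d$ the period map, both in cooperative variables. Apply the implicit function theorem to
$$[Q_d(Z+z)](\cdot+\xi)=Z+z,\qquad z\in\ker\Psi(0).$$
The derivative in $(z,\xi)$ is the isomorphism $(z,\xi)\mapsto(\mathcal L-I)z+\xi\mathbf e$. So for $d$ near $1$ we obtain periodic travelling waves with $C^1$ speed $c=\xi/T$. Their profiles are $C^1$-close to the standing front.

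These waves are fronts. Indeed, take $R$ large and $d$ near $1$. In the moving frame, $u>0$ on $(-\infty,R]$. On $[R,\infty)$ its growth rate $\alpha(1-u)-\beta v$ is negative, so $u$ has no negative minimum there. The same argument gives $v\ge0$.

The spatial derivative of $(1-u,v)$ therefore solves a cooperative system. It is positive on $[-R,R]$ and tends to zero at infinity. On each remaining half-line, adding the least multiple of $\mathbf n$ that makes it nonnegative and using (4) shows that this multiple is zero. So the wave is monotone.

Finally, differentiate the fixed-point equation at $d=1$ and pair it with $\Psi(0)$. This gives
$$Tc'(1)\,\langle\Psi(0),\mathbf e\rangle=-\int_0^T\!\!\int_{\mathbb R}\psi v_{xx}\,dx\,dt .$$
By (16), $c'(1)<0$. ∎

## References

1. E. O. Alzahrani, F. A. Davidson, N. Dodds, Travelling waves in near-degenerate bistable competition models, *Math. Model. Nat. Phenom.* 5 (2010).
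2. X. Bao, Z.-C. Wang, Existence and stability of time periodic traveling waves for a periodic bistable Lotka–Volterra competition system, *J. Differential Equations* 255 (2013), 2402–2435.
3. W. Ding, T. Giletti, Admissible speeds in spatially periodic bistable reaction-diffusion equations, arXiv:2006.05118.
4. L.-J. Du, W.-T. Li, J.-B. Wang, Asymptotic behavior of traveling fronts and entire solutions for a periodic bistable competition-diffusion system, arXiv:1805.05721.
5. L. Girardin, The effect of random dispersal on competitive exclusion – a review, arXiv:1906.05588.
6. L. Girardin, G. Nadin, Travelling waves for diffusive and strongly competitive systems: relative motility and invasion speed, *European J. Appl. Math.* 26 (2015).
7. V. Hutson, K. Mischaikow, P. Poláčik, The evolution of dispersal rates in a heterogeneous time-periodic environment, *J. Math. Biol.* 43 (2001).
8. Y. Kan-on, Parameter dependence of propagation speed of travelling waves for competition-diffusion equations, *SIAM J. Math. Anal.* 26 (1995).
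9. C. Kenne, Complete characterization of the sign of the wave speed in the symmetric Lotka–Volterra system under strong competition, arXiv:2608.16845.
10. C. Kenne, Monotonicity of the propagation speed with respect to the diffusion in a Lotka–Volterra competition-diffusion system, arXiv:2608.27431.
11. M. Ma, J. Yue, Z. Huang, C. Ou, Propagation dynamics of bistable traveling wave to a time-periodic Lotka–Volterra competition model: effect of seasonality, *J. Dynam. Differential Equations* (2023).
12. S. Ma, D. Xiao, M. Zhou, Propagation direction of bistable traveling fronts in the Lotka–Volterra competition–diffusion system, arXiv:2608.20795.
13. B. Merriman, J. Bence, S. Osher, Motion of multiple junctions: a level set approach, *J. Comput. Phys.* 112 (1994).
14. E. Risler, Competition between stable equilibria in reaction-diffusion systems: the influence of mobility on dominance, preprint (2017).
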